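\documentclass[11pt]{article}
\usepackage{bm,amsmath,amsthm,amssymb,fullpage}
\usepackage[noend]{algorithmic}
\usepackage[ruled]{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bs}{{\bm s}}
\newcommand{\bo}{{\bm o}}
\newcommand{\br}{{\bm r}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Zivny}{\v{Z}ivn\'y}

\title{Parallel and Deterministic Approximation Algorithms for\\
$k$-Submodular Function Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that nonnegative $k$-submodular functions can be approximately maximized in a
number of adaptive rounds that does not depend on the size $n$ of the ground set.
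For every $\eps>0$, our algorithm uses $O_\eps(\log k/\log\log k)$ rounds of $O(nk)$
queries. Its ratio is $k/(2k-1)-\eps$ for $k\geq5$, which is optimal up to $\eps$, and
$(\sqrt{17}-3)/2-\eps$ for $k=3,4$.
The dependence of the number of rounds on $k$ is also optimal: every fixed ratio in
$(0,1/2)$ takes $\Theta(\log k/\log\log k)$ rounds. The ratio $1/2$ itself takes
$k^{\Theta(1)}$ rounds.

We also give a deterministic $(1/2-\eps)$-approximation algorithm with $O_\eps(nk)$
queries. Neither algorithm assumes monotonicity.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ elements, let $k\geq2$, and write $[k]=\{1,\dots,k\}$.
A vector $\bx\in\{0,1,\dots,k\}^V$ gives each element a \emph{label} in $[k]$ or leaves
it unlabeled (the value $0$). A function $f:\{0,1,\dots,k\}^V\to\bbR$ is
\emph{$k$-submodular}~\cite{hk} if
\[
 f(\bx)+f(\by)\geq f(\bx\sqcap\by)+f(\bx\sqcup\by)
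\]
for all $\bx$ and $\by$. Here $\sqcap$ and $\sqcup$ act coordinatewise. Both return $0$
on two distinct labels, and otherwise they return the minimum and the maximum,
respectively. We consider the problem of maximizing a nonnegative $k$-submodular function
given by a value oracle.

Iwata, Tanigawa, and Yoshida~\cite{ity} gave a randomized $1/2$-approximation algorithm
for this problem, building on~\cite{bfns,wz}. Oshima~\cite{oshima} raised the ratio to
$(k^2+1)/(2k^2+1)$ for $k\geq3$ and to $(\sqrt{17}-3)/2$ for $k=3$.
Recently Aggarwal~\cite{aggarwal} obtained $\rho_k-\eps$, where
\[
 \rho_2=\frac12,\qquad \rho_3=\rho_4=\frac{\sqrt{17}-3}{2},\qquad
 \rho_k=\frac{k}{2k-1}\quad(k\geq5).
\]
A ratio of $\rho_k+\eps$ requires exponentially many queries for $k=2$~\cite{fmv,wz} and,
by a theorem of Chen~\cite{chen}, for $k\geq5$.

Thus the ratio is settled for almost all $k$. This paper concerns two resources that the
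algorithm of~\cite{ity} uses freely, namely adaptivity and randomness.
Following Balkanski and Singer~\cite{bs}, we say that an algorithm runs in $r$
\emph{rounds} if it asks its queries in $r$ batches, each depending only on the answers to
earlier batches. The greedy algorithms of~\cite{ity,oshima,wz} take $n$ rounds.
The algorithms of Soma~\cite{soma} and Aggarwal~\cite{aggarwal} are based on online
learning, and we know of no bound on their number of rounds that is independent of $n$.
For ordinary submodular functions such a bound was proved by Chen, Feldman, and
Karbasi~\cite{cfk}.

Our main result is a randomized $(\rho_k-\eps)$-approximation algorithm that runs in
\[
 O\left(\frac{\log^3(1/\eps)}{\eps^3}\cdot\frac{\log k}{\log\log k}\right)
\]
rounds of $O(nk)$ queries each (Theorem~\ref{thm:main}). Throughout, $\log k/\log\log k$
is read as $1$ for $k<16$. For every $k\geq3$ we also obtain a ratio strictly above $1/2$
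in $O(k^2\log k)$ rounds. For large $k$, the main idea is to let each element try a short
random list of labels and to boost the labels that would have beaten the list, as in the
reweighting method of Clarkson~\cite{clarkson}.

We complement these results by lower bounds, which hold even for monotone functions and
for algorithms with $2^{o(n)}$ queries (Theorem~\ref{thm:hard}). Any positive constant
ratio requires $(1-o(1))\ln k/\ln\ln k$ rounds. The ratio $1/2-\eps$ requires
$\Omega(\min\{k,1/\eps\}^{1/4})$ rounds, and the ratio $1/2$ requires $\Omega(k^{1/4})$.
Hence the number of rounds is $\Theta(\log k/\log\log k)$ for every fixed ratio in
$(0,1/2)$, and it becomes polynomial in $k$ exactly at the ratio of~\cite{ity}.

As for deterministic algorithms, Ward and \Zivny~\cite{wz} gave a $1/3$-approximation.
Oshima~\cite{oshima-det} derandomized the algorithm of~\cite{ity} for monotone functions
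by the method of Buchbinder and Feldman~\cite{bf}. To our knowledge, no deterministic
algorithm for non-monotone functions was known whose ratio stays bounded away from $1/3$
as $k$ grows. We give a deterministic $(1/2-\eps)$-approximation algorithm with
$O_\eps(nk)$ queries (Theorem~\ref{thm:det}). The constant $1/2$ is best possible among
constants independent of $k$.

Some questions remain open. We do not claim that $\rho_3$ and $\rho_4$ are optimal, and
our upper and lower bounds differ in the exponent of $1/\eps$ and, at the ratio $1/2$, in
the exponent of $k$. The deterministic algorithm is sequential, and it does not reach
$\rho_k-\eps$ for fixed $k\geq3$.

We shall use a description of $k$-submodularity by marginal gains.
Let $\supp(\bx)$ be the set of labeled elements, and write $\bx\preceq\by$ if $\by$ agrees
with $\bx$ on $\supp(\bx)$. For $e\notin\supp(\bx)$, let $\Delta_{e,i}f(\bx)$ be the change
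in $f$ when $e$ receives the label $i$, and let $\Delta_ef(\bx)\in\bbR^k$ be the vector of
these changes. The function is \emph{monotone} if these vectors are nonnegative.
Call $a\in\bbR^k$ \emph{pairwise monotone} if $a_i+a_j\geq0$ for all $i\neq j$.

\begin{theorem}[Ward and \Zivny~\cite{wz}]\label{thm:char}
A function $f$ is $k$-submodular if and only if every vector $\Delta_ef(\bx)$ is pairwise
monotone and $\Delta_ef(\bx)\geq\Delta_ef(\by)$ whenever $\bx\preceq\by$ and
$e\notin\supp(\by)$.
\end{theorem}

The second property is called \emph{orthant submodularity}. It makes our problem resemble
submodular maximization over a partition matroid, for which parallel algorithms are
known~\cite{brs}. Their number of rounds grows with $n$, however, and they assume a
submodular function defined on all subsets of $V\times[k]$. A $k$-submodular function need
not have such a nonnegative extension~\cite{ity}.

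Section~\ref{sec:parallel} presents the parallel algorithms, Section~\ref{sec:hard} the
lower bounds, and Section~\ref{sec:det} the deterministic algorithm.

\section{Parallel approximation algorithms for $k$-submodular functions}
\label{sec:parallel}

In this section we prove the following.

\begin{theorem}\label{thm:main}
For every $k\geq2$ and $\eps\in(0,1/2]$ there is a randomized algorithm that, given a
nonnegative $k$-submodular function $f$, outputs $\bs$ with
$\E[f(\bs)]\geq(\rho_k-\eps)\max f$. It runs in
$O(\eps^{-3}\log^3(1/\eps)\cdot\log k/\log\log k)$ rounds of $O(nk)$ queries each, and in
time polynomial in $n$, $k$, and $1/\eps$.
\end{theorem}

In the analysis of all our algorithms we scale $f$ so that $\max f=1$. It suffices to
obtain a loss of $O(\eps)$, so we assume $\eps=2^{-L}$ for an integer $L\geq2$.
Fix a linear order on $V$. We write $\bx|_A$ for the vector that agrees with $\bx$ on $A$
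and is zero elsewhere, $\bx_{<e}$ for the restriction to the elements before $e$, and
$\bx+\by$ for the sum of vectors with disjoint supports. Let $t^+=\max\{t,0\}$.

Put $M_e(\bx)=\max_i\Delta_{e,i}f(\bx)$. Theorem~\ref{thm:char} gives
\begin{equation}\label{eq:M}
 |\Delta_{e,i}f(\by)|\leq M_e(\bx)\qquad(\bx\preceq\by,\ e\notin\supp(\by)).
\end{equation}
In particular $M_e\geq0$, so any vector can be extended to one with support $V$ without
decreasing $f$. For every $\bx$ and every order on $V$ we also have
\begin{equation}\label{eq:pos}
 \sum_{e\in\supp(\bx)}\bigl(\Delta_{e,\bx(e)}f(\bx_{<e})\bigr)^+\leq1.
\end{equation}
Indeed, if $A$ is the set of elements with positive terms, then the sum is at most
$f(\bx|_A)-f(\bm 0)$.

\subsection{Framework}\label{sec:framework}

Our parallel algorithms start from $\bs=\bm0$ and label the elements in \emph{sweeps}.
In a sweep of \emph{rate} $h$, the unlabeled elements take turns in the fixed order.
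At the turn of $e$, the past determines a probability distribution $p$ on $[k]$.
Conditioned on the past, $e$ receives the label $i$ with probability $hp_i$, and it stays
unlabeled with probability $1-h$. The rates are fixed in advance, so the indices of the
sweeps in which different elements are labeled are independent.
The framework of~\cite{ity} is a single sweep of rate $1$. We use many sweeps, each of
which costs only one round.

Fix a maximizer $\bo$ with support $V$. As in~\cite{ity}, we follow the two quantities
\[
 G=f(\bs),\qquad H=f(\bs+\bo|_{V\setminus\supp(\bs)}).
\]
At the turn of $e$, let $y=\Delta_ef(\bs)$ and
$a=\Delta_ef(\bs+\bo|_{V\setminus(\supp(\bs)\cup\{e\})})$ for the current $\bs$.
Then $a\leq y$. In conditional expectation, this turn
\begin{equation}\label{eq:turn}
 \text{increases $G$ by $h\,p\cdot y$\quad and\quad decreases $H$ by
 $h\,(a_{\bo(e)}-p\cdot a)$.}
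\end{equation}

We need four lemmas. The first plays the role of the sampling lemmas for submodular
functions~\cite{fmv}. For $i,j\in\{0,\dots,k\}$, let $\dist(i,j)$ be $0$ if $i=j$, be $1$
if exactly one of $i,j$ is zero, and be $2$ otherwise. Then
\begin{equation}\label{eq:dist}
 \dist(i\sqcap j,l)+\dist(i\sqcup j,l)\leq\dist(i,l)+\dist(j,l).
\end{equation}
This is an equality unless $i$ and $j$ are distinct labels, in which case the left side is
at most $2$ and the right side is at least $2$.

\begin{lemma}\label{lem:uncross}
Let $\by$ be a fixed vector and $\bx$ a random vector.
\begin{enumerate}
\item[(i)] There is a random vector $\bx'$ whose possible values form a chain under
$\preceq$, such that $\E[f(\bx')]\leq\E[f(\bx)]$ and
$\E[\dist(\bx'(e),\by(e))]\leq\E[\dist(\bx(e),\by(e))]$ for all $e$.
\item[(ii)] If $\Pr[\bx(e)\neq\by(e)]\leq\eta$ for all $e$, then
$\E[f(\bx)]\geq(1-4\eta)f(\by)$.
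\end{enumerate}
\end{lemma}
\begin{proof}
The distributions satisfying the inequalities in (i) form a nonempty compact set. Choose
one that minimizes $\E[|\supp(\bx')|]$ and, subject to this, maximizes
$\E[|\supp(\bx')|^2]$. Suppose that two incomparable vectors have positive probability.
Move a small mass from them to their $\sqcap$ and their $\sqcup$. The inequalities are
preserved by $k$-submodularity and~\eqref{eq:dist}. If the two vectors give distinct
labels to some element, then the first moment decreases. Otherwise it is unchanged and the
second moment increases. This contradiction proves (i).

For (ii), we have $\Pr[\bx'(e)\neq\by(e)]\leq2\eta$. Along a chain, each coordinate is
first zero and then constant. So the members of the chain that differ from $\by$ at $e$
form an initial or a final segment, of probability at most $2\eta$. The union of all these
segments has probability at most $4\eta$, and $f$ is nonnegative.
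\end{proof}

The next lemma bounds the loss in~\eqref{eq:turn}; compare~\cite[Lemma~3.1]{oshima}.
For a distribution $p$ and $l\in[k]$, let
$\phi_l(p)=\max\{1-p_l,\ 2\max_{j\neq l}p_j\}\leq2$.

\begin{lemma}\label{lem:loss}
If $a$ is pairwise monotone, then
\[
 a_l-p\cdot a\ \leq\ (1-p_l)a_l^++\max_{j\neq l}\,(-a_j)^+(2p_j+p_l-1)^+\ \leq\
 \phi_l(p)\,a_l^+.
\]
\end{lemma}
\begin{proof}
The first inequality is clear if $a\geq0$. It is also clear if $a_l<0$, since $a_l$ is
then the smallest entry. If $a_j=-t<0$ for some $j\neq l$, then all other entries are at
least $t$, and $p\cdot a\geq p_la_l+t(1-p_l-2p_j)$. The second inequality follows from
$(-a_j)^+\leq a_l^+$.
\end{proof}

Given distinct labels $i_1,i_2$ with values $u\geq v\geq0$, the \emph{top-two
distribution}~\cite{chenetal} has $p_{i_1}=u/(u+v)$ and $p_{i_2}=v/(u+v)$, with
$p_{i_1}=1$ if $u=0$. It satisfies $\phi_{i_1}(p)=2p_{i_2}$ and $\phi_l(p)=2p_{i_1}$ for
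$l\neq i_1$. Suppose that $0\leq\zeta\leq u$, and that $\zeta\leq v$ if $l\neq i_1$.
From $2uv\leq u^2+v^2$ and $p_{i_1}\geq1/2$ we get
\begin{equation}\label{eq:toptwo}
 \phi_l(p)\,\zeta\leq p_{i_1}u+p_{i_2}v,\qquad \zeta\leq2(p_{i_1}u+p_{i_2}v).
\end{equation}

To go above $1/2$ we need a better distribution. Let $c_k=1/\rho_k-1$. The constants in
the following lemma are those of Aggarwal~\cite{aggarwal}, and the distributions in
Cases~1 and~2 are those of Oshima~\cite{oshima} for $k=3$. We prove the form that we need.

\begin{lemma}\label{lem:rule}
Given a pairwise monotone $y\in\bbR^k$, one can compute in polynomial time a distribution
$p$ such that $a_l-p\cdot a\leq c_k\,p\cdot y$ for every $l\in[k]$ and every pairwise
monotone $a\leq y$.
\end{lemma}
\begin{proof}
Assume $y_1\geq\dots\geq y_k$. If $y_1=0$, then $y=a=0$. Hence assume $y_1=1$.
For $k=2$, use the top-two distribution for $y_1$ and $y_2^+$.
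Let $k\geq3$ and $c=(\sqrt{17}-1)/4$. Then $2c^2+c=2$, $1.3c>1$, and
$c_k=\max\{c,1-1/k\}$. Put
\[
 b=y_2\geq0,\qquad z=y_3^+,\qquad \sigma=b+z,\qquad \tau=1+z,\qquad
 \lambda_0=\frac{2b}{1+2b}\leq\frac23.
\]
We bound $D_l=a_l-p\cdot a$ by Lemma~\ref{lem:loss}, using $-a_j\leq a_3\leq z$ for
$j\in\{1,2\}$.

\emph{Case 1: $\sigma\tau\leq c(\tau+b\sigma)$.} This includes the case $z=0$.
Take $p=(\tau,\sigma,0,\dots,0)/(\sigma+\tau)$. Then $D_1\leq p_2\tau$,
$D_2\leq p_1\sigma$, and $D_l\leq2p_1z\leq p_1\sigma$ for $l\geq3$. Thus
$D_l\leq\sigma\tau/(\sigma+\tau)\leq c\,p\cdot y$ for all $l$.

\emph{Case 2: Case 1 fails and $z\leq\lambda_0$.}
Take $q=\sigma/(\sigma+2\tau)\leq1/3$ and $p=(1-2q,q,q,0,\dots,0)$. Then $D_1\leq2q$, and
$D_2,D_3\leq(1-q)b+(1-3q)z=2q$. For $l\geq4$ we have
$D_l\leq z\max\{1,2-4q\}\leq\max\{z,2q\}$.
Since $(1+b)(1+2b)\geq(3+2\sqrt2)b$, we have $1+b\geq2.9z$. Hence
$p\cdot y\geq(1+b+z)/3\geq1.3z$, and $z\leq c\,p\cdot y$.

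It remains to show $2q\leq c\,p\cdot y$. As
$p\cdot y=(2\tau-\sigma+\sigma^2)/(\sigma+2\tau)$, this is equivalent to
$2\tau\geq\sigma(2c+2-\sigma)$. Using $b=\sigma-\tau+1$ and $1/c=c+1/2$, the failure of
Case~1 reads $\tau((c+\frac32)\sigma-1)>\sigma(\sigma+1)$. So
$2\tau<\sigma(2c+2-\sigma)$ would give
\[
 0<(2c+2-\sigma)\bigl((c+\tfrac32)\sigma-1\bigr)-2(\sigma+1)
 =-(c+\tfrac32)(\sigma-2c)^2,
\]
which is impossible.

\emph{Case 3: Case 1 fails and $z>\lambda_0$.}
Let $m_i(\lambda)=1-\lambda/y_i$ if $y_i>\lambda$, and $m_i(\lambda)=0$ otherwise.
For $m_i=m_i(\lambda_0)$ we have $m_1=1-\lambda_0\geq1/3$ and
$m_2=2\lambda_0-1\leq\lambda_0/2$, so that $2m_1+m_2=1$.

If $\sum_im_i\geq1$, choose $\lambda\geq\lambda_0$ with $\sum_im_i(\lambda)=1$ and take
$p_i=m_i(\lambda)$. Then $2p_j+p_l\leq1$ for $j\neq l$, and hence
$D_l\leq(1-p_l)y_l^+\leq\lambda$. By convexity,
$p\cdot y=\lambda\sum_ip_i/(1-p_i)\geq\lambda k/(k-1)$.

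Otherwise start from $p_i=m_i$ and increase $p_2$ and $p_3$, keeping both at most
$\lambda_0/2$, until the sum is $1$. This is possible since $m_1+\lambda_0=1$.
We have $(1-p_l)y_l^+\leq\lambda_0$, $2p_1b=\lambda_0$, and $2p_j\leq\lambda_0$ for
$j\geq2$. Thus $D_l\leq\phi_l(p)y_l^+\leq\lambda_0$. Since $p$ is supported on labels with
$y_i>\lambda_0$, the Cauchy--Schwarz inequality gives
\[
 \frac{p\cdot y}{\lambda_0}\geq1+\frac{m_1^2}{1-m_1}+\frac{m_2^2}{1-m_2}
 \geq1+\frac{(2m_1+m_2)^2}{4(1-m_1)+(1-m_2)}=1+\frac1{4-2m_1}\geq1.3.\qedhere
\]
\end{proof}

The last lemma adds up the progress of many small steps. It will be used both in
Section~\ref{sec:many} and in Section~\ref{sec:det}.

\begin{lemma}\label{lem:sum}
Let $1/h$ be a positive integer and $T=L/h$. Let $G_t,H_t,\xi_t$ be nonnegative numbers
with $H_0\leq1$, and put $g_t=G_t-G_{t-1}$. Suppose that
\begin{equation}\label{eq:step}
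 H_{t-1}-H_t\leq g_t+2h\xi_t,\qquad H_t-G_t\leq 2g_t/h+\xi_t\qquad(1\leq t\leq T).
\end{equation}
Then $2G_T\geq H_0-\eps-3\Xi$, where $\Xi=h\sum_{t=1}^T\xi_t$.
\end{lemma}
\begin{proof}
Let $\delta_t=H_0-2G_t-2\Xi$. Summing the first inequality gives $\delta_t\leq H_t-G_t$.
The second then gives $\delta_t\leq(\delta_{t-1}-\delta_t)/h+\xi_t$, and hence
$\delta_t\leq\delta_{t-1}/(1+h)+h\xi_t$. Therefore
$\delta_T\leq(1+h)^{-T}+\Xi\leq2^{-L}+\Xi$.
\end{proof}

\subsection{Reducing the marginal gains}

Initially the sum of the numbers $M_e$ may be as large as $n$. Algorithm~\ref{alg:pre}
makes it independent of $n$, while labeling each element with probability at most $\eps$.

\begin{algorithm}[ht]
\caption{Preprocessing with $N$ rounds}\label{alg:pre}
\begin{algorithmic}
\STATE $\bs\leftarrow\bm0$. For each $e\in V$, let $q_e$ be uniform on $[k]$.
\FOR{$t=1,\dots,N$}
 \STATE Perform a sweep of rate $\eps/N$ in which $e$ uses the distribution $q_e$.
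 \FOR{each unlabeled $e$, in parallel}
  \STATE $\nu_{e,t}\leftarrow\sum_iq_{e,i}\,(\Delta_{e,i}f(\bs))^+$.
  \STATE If $\nu_{e,t}>0$, then
   $q_{e,i}\leftarrow q_{e,i}\,(\Delta_{e,i}f(\bs))^+/\nu_{e,t}$ for all $i\in[k]$.
 \ENDFOR
\ENDFOR
\RETURN $\bs$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pre}
Let $\bs_0$ be the output of Algorithm~\ref{alg:pre} and let
$W=\sum_{e\notin\supp(\bs_0)}M_e(\bs_0)$. Then $\E[W]\leq k^{1/N}/\eps$, and the expected
value of $H$ at $\bs_0$ is at least $1-4\eps$.
\end{lemma}
\begin{proof}
The second statement is Lemma~\ref{lem:uncross}(ii) with $\by=\bo$.
For the first, let $e\notin\supp(\bs_0)$ with $M_e(\bs_0)>0$, and let the label $i$ attain
$M_e(\bs_0)$. Its marginal gain was at least $M_e(\bs_0)$ in every round. Hence all
$\nu_{e,t}$ are positive, and at the end
$1\geq q_{e,i}\geq M_e(\bs_0)^N/(k\prod_t\nu_{e,t})$. By the AM--GM inequality,
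\[
 M_e(\bs_0)\leq\frac{k^{1/N}}{N}\sum_{t=1}^N\nu_{e,t}.
\]
By orthant submodularity, $\nu_{e,t}$ is at most the value of $\sum_ip_iy_i^+$ at the turn
of $e$ in the $t$-th sweep. Multiplied by $\eps/N$, this value is the expected positive
part of the increase of $G$ in that turn. These positive parts add up to at most $1$,
by~\eqref{eq:pos} for the order in which the elements are labeled. Thus the expected sum of
all $\nu_{e,t}$ is at most $N/\eps$.
\end{proof}

\subsection{A $(\rho_k-\eps)$-approximation algorithm for few labels}

Algorithm~\ref{alg:few} applies Lemma~\ref{lem:rule} to the marginal gains at the
beginning of each sweep. These become outdated during the sweep, and we charge the error
to the decrease of the sum of all marginal gains. A potential of this kind is used
in~\cite{cfk}.

\begin{algorithm}[ht]
\caption{}\label{alg:few}
\begin{algorithmic}
\STATE Let $\bs$ be the output of Algorithm~\ref{alg:pre} with $N=\lceil\log_2k\rceil$.
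\STATE Let $T$ be the least integer with $(1-\eps/k)^{T-1}\leq\eps^2/k$.
\FOR{$t=1,\dots,T$}
 \STATE Query $z_e=\Delta_ef(\bs)$ for all unlabeled $e$.
 \STATE Perform a sweep of rate $h_t=(1-\eps/k)^{T-t}$ in which $e$ uses the distribution
 given by Lemma~\ref{lem:rule} for $z_e$.
\ENDFOR
\RETURN $\bs$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:few}
Algorithm~\ref{alg:few} runs in $O((k/\eps)\log(k/\eps))$ rounds, and its output satisfies
$\E[f(\bs)]\geq(1-12\eps)\rho_k$.
\end{theorem}
\begin{proof}
Let $S_t$ be the expectation of $\sum_{e\notin\supp(\bs)}\sum_i\Delta_{e,i}f(\bs)$ after
$t$ iterations. By Lemma~\ref{lem:pre}, $S_0\leq2k/\eps$, so $h_1S_0\leq2\eps$.
Let $P_t$ be the expectation of $\sum_ep\cdot z_e$ in the $t$-th iteration, where $p$ is the
distribution used by $e$, and let $P=\sum_th_tP_t$. Lemma~\ref{lem:rule} with $a=z_e$
shows that $\max_iz_{e,i}\leq2\,p\cdot z_e$. Hence $S_{t-1}\leq2kP_t$.

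At the turn of $e$ we have $y\leq z_e$, and so
$p\cdot y\geq p\cdot z_e-\sum_i(z_{e,i}-y_i)$. The sum $\sum_iy_i$ is nonnegative by
pairwise monotonicity. It is therefore at least the contribution of $e$ to the sum defining
$S_t$, whether or not $e$ is labeled in this sweep. By~\eqref{eq:turn} and summation by
parts,
\[
 \E[f(\bs)]\geq P-\sum_{t=1}^Th_t(S_{t-1}-S_t)
 \geq P-h_1S_0-\frac\eps k\sum_{t=2}^Th_tS_{t-1}\geq(1-2\eps)P-2\eps.
\]
As $\eps\leq1/4$, this gives $P\leq3$, and then $P\leq\E[f(\bs)]+8\eps$.

Since $a\leq z_e$ at every turn, \eqref{eq:turn} and Lemma~\ref{lem:rule} bound the
expected total decrease of $H$ by $c_kP$. At the end $H=f(\bs)$, because $h_T=1$. Thus
$1-4\eps-\E[f(\bs)]\leq c_k(\E[f(\bs)]+8\eps)$, and the statement follows from $c_k\leq1$.
\end{proof}

For $k\geq3$ we have $\rho_k=1/2+\Omega(1/k)$. Taking $\eps=\Theta(1/k)$, we obtain a ratio
above $1/2$ in $O(k^2\log k)$ rounds.

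\subsection{A $(\frac12-\eps)$-approximation algorithm for many labels}\label{sec:many}

Algorithm~\ref{alg:many} draws a trial vector $\br$ in each round, measures the marginal
gains in the presence of $\br$, and keeps only a part of $\br$. The measured gains are
therefore lower bounds on the actual gains. The parameters are
\[
 \beta=\max\{55,\lceil(\ln k)^{1/4}\rceil\},\quad
 N=\Bigl\lceil\frac{2\ln k}{\ln\beta}\Bigr\rceil+\frac{\beta^2L}{\eps^2},\quad
 h=\frac{\eps}{NL},\quad T=\frac Lh,\quad m=\frac{\beta L^2}{\eps}.
\]

\begin{algorithm}[ht]
\caption{}\label{alg:many}
\begin{algorithmic}
\STATE Let $\bs=\bs_0$ be the output of Algorithm~\ref{alg:pre} with $N$ rounds.
\STATE $w_{e,i}\leftarrow1$ for all $e\in V$ and $i\in[k]$.
\FOR{$t=1,\dots,T$}
 \STATE $U\leftarrow V\setminus\supp(\bs)$ and $\br\leftarrow\bm0$.
 \FOR{each $e\in U$, independently}
  \STATE Form a list $\ell_1,\dots,\ell_m$ with $\ell_1=1$ and $\ell_2=2$. Draw
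  $\ell_3,\dots,\ell_m$ independently, with probabilities proportional to the weights
  $w_{e,i}$.
  \STATE Draw $j_e\in\{0,\dots,m\}$ with $\Pr[j_e=j]=h$ for $j\geq1$. If $j_e\geq1$, then
  $\br(e)\leftarrow\ell_{j_e}$.
 \ENDFOR
 \STATE Query $z_e=\Delta_ef(\bs+\br_{<e})$ for all $e\in U$.
 \FOR{each $e\in U$, independently}
  \STATE Rank all labels by decreasing $z_{e,i}$, breaking ties by index.
  \STATE Let $i_1,i_2$ be the two highest distinct labels in the list of $e$.
  \STATE Let $p$ be the top-two distribution for $u=z_{e,i_1}$ and $v=z_{e,i_2}^+$.
  \STATE Draw $i$ from $p$. If $j_e$ is the first position of $i$ in the list, then
  $\bs(e)\leftarrow i$.
  \STATE Call a label \emph{missed} if it is not in the list and ranks above $i_2$.
  \STATE Multiply $w_{e,l}$ by $\beta$ for every missed label $l$.
 \ENDFOR
\ENDFOR
\RETURN $\bs$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:many}
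Algorithm~\ref{alg:many} runs in $O(\eps^{-3}L^3\log k/\log\log k)$ rounds, and its output
satisfies $\E[f(\bs)]\geq\frac12-16\eps$.
\end{theorem}
\begin{proof}
The number of rounds is $N+T=O(NL^2/\eps)$, which is within the stated bound.
The choice of the parameters and Lemma~\ref{lem:pre} give
\begin{equation}\label{eq:par}
 k\leq\beta^{N/2},\qquad \beta T/m=N,\qquad mh\leq\eps^2/\beta\leq1/2,\qquad
 mh\,\E[W]\leq\eps.
\end{equation}

Consider one iteration, and reveal its random choices element by element. At the turn of
$e$ we reveal the list first. Then $z_e$ and $p$ are determined, and $e$ receives the label
$i$ with probability $hp_i$. So the iteration is a sweep of rate $h$.

Let $\bs$ be the vector at the beginning of the iteration and $\bs+\bt$ the vector at its
end. Let $U'=U\setminus\supp(\bt)$ and $X=U\setminus\supp(\br)$. Since $\bt\preceq\br$, we
have $X\subseteq U'$, and $y\geq z_e$ at the turn of $e$. For $e\in U$ and $l=\bo(e)$,
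define
\begin{align*}
 b_e&=\bigl(\Delta_{e,l}f(\bs+(\bt+\bo|_{U'})_{<e})\bigr)^+,\\
 d_e&=\Delta_{e,l}f(\bs+(\bo|_X)_{<e})-\Delta_{e,l}f(\bs+(\br+\bo|_X)_{<e}).
\end{align*}
Both are determined before the turn of $e$. Orthant submodularity gives $d_e\geq0$ and
\[
 a_l^+\leq b_e\leq z_{e,l}^++d_e.
\]
It also shows that at the end of the iteration
$H-G=f(\bs+\bt+\bo|_{U'})-f(\bs+\bt)\leq\sum_{e\in U}b_e$.

Let $\chi_e=1$ if $\bo(e)$ is missed, and $\chi_e=0$ otherwise. We claim that
\[
 a_l-p\cdot a\leq p\cdot z_e+2(d_e+\chi_eb_e),\qquad
 b_e\leq2\,p\cdot z_e+(d_e+\chi_eb_e).
\]
Indeed, $a_l-p\cdot a\leq\phi_l(p)b_e$ by Lemma~\ref{lem:loss}. If $\chi_e=0$, then
\eqref{eq:toptwo} applies with $\zeta=z_{e,l}^+$. If $\chi_e=1$, we only need
$\phi_l(p)\leq2$ and $p\cdot z_e\geq0$.

Let $G_t$ and $H_t$ be the expectations of $G$ and $H$ after $t$ iterations, and let
$\xi_t$ be the expectation of $\sum_{e\in U}(d_e+\chi_eb_e)$ in the $t$-th iteration.
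By~\eqref{eq:turn}, we have shown~\eqref{eq:step}. We now bound the two parts of
$\Xi=h\sum_t\xi_t$.

\begin{claim}\label{clm:trial}
The terms $d_e$ contribute at most $4\eps$ to $\Xi$.
\end{claim}
\begin{proof}
Telescoping over $X$, and then using~\eqref{eq:M}, we get
\begin{align*}
 \sum_{e\in X}d_e
 &\leq\bigl(f(\bs+\bo|_X)-f(\bs)\bigr)-\bigl(f(\bs+\br+\bo|_X)-f(\bs+\br)\bigr)\\
 &\leq2\sum_{e\in\supp(\br)}M_e(\bs_0).
\end{align*}
Each $e\in U$ belongs to $X$ with probability $1-mh\geq1/2$, independently of $d_e$. Hence,
in the $t$-th iteration,
\[
 \E\Bigl[\sum_{e\in U}d_e\Bigr]\leq4mh\,\E\Bigl[\sum_{e\in U}M_e(\bs_0)\Bigr]
 =4mh(1-h)^{t-1}\E[W].
\]
Multiply by $h$, sum over $t$, and use~\eqref{eq:par}.
\end{proof}

\begin{claim}\label{clm:miss}
The terms $\chi_eb_e$ contribute at most $5\eps$ to $\Xi$.
\end{claim}
\begin{proof}
The ranking used by $e$ is determined before its list is revealed. Draw one more label
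$\ell_{m+1}$ in the same way as $\ell_m$. If it is missed, then it occurs exactly once among
$\ell_1,\dots,\ell_{m+1}$ and is one of the two highest distinct labels there. At most two
positions have this property, and the positions $3,\dots,m+1$ are exchangeable. So the
missed labels carry an expected fraction at most $2/(m-1)$ of the weight of $e$. In each
iteration the total weight of $e$ therefore grows, in conditional expectation, by a factor
at most $1+2(\beta-1)/(m-1)\leq1+2\beta/m$.

Let $N_e$ be the number of iterations in which $\bo(e)$ is missed. The final weight of this
label is $\beta^{N_e}$. By~\eqref{eq:par} and $\beta>{\rm e}^4$,
\[
 \E[\beta^{N_e}\mid\bs_0]\leq k(1+2\beta/m)^T\leq k\,{\rm e}^{2N}\leq\beta^N.
\]
Thus $\E[(N_e-N)^+\mid\bs_0]\leq\E[\beta^{N_e-N}\mid\bs_0]\leq1$. Since
$b_e\leq M_e(\bs_0)$, the misses after the first $N$ of each element contribute at most
$h\,\E[W]\leq\eps$ in total.

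For the first $N$ misses we need a better bound on $b_e$. Divide the iterations into $L$
phases of length $1/h$. Let $U_j$ be the set of unlabeled elements after the $j$-th phase,
with $U_0=V\setminus\supp(\bs_0)$, and put
\[
 B_{e,j}=\bigl(\Delta_{e,\bo(e)}f((\bo|_{U_j})_{<e})\bigr)^+.
\]
If $e$ takes a turn in the $j$-th phase, then $e\in U_{j-1}$, and $b_e\leq B_{e,j}$ because
$U_j\subseteq U'$. The variable $B_{e,j}$ is independent of the time at which $e$ is
labeled, and $\Pr[e\in U_j]=(1-h)^{1/h}\Pr[e\in U_{j-1}]\geq\Pr[e\in U_{j-1}]/4$.
By~\eqref{eq:pos},
\[
 \E\Bigl[\sum_{e\in U_{j-1}}B_{e,j}\Bigr]\leq4\,\E\Bigl[\sum_{e\in U_j}B_{e,j}\Bigr]\leq4.
\]
Hence the first $N$ misses of all elements contribute at most $4hNL=4\eps$.
\end{proof}

Now Lemmas~\ref{lem:sum} and~\ref{lem:pre} give
$2G_T\geq(1-4\eps)-\eps-27\eps=1-32\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
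If $k\leq1/\eps$, use Algorithm~\ref{alg:few}, which then takes
$O(\eps^{-2}\log(1/\eps))$ rounds. Otherwise $\rho_k\leq1/2+1/k<1/2+\eps$, and we use
Algorithm~\ref{alg:many}. In both cases the ratio is $\rho_k-O(\eps)$, and each round has
at most $n(k+1)$ queries.
\end{proof}

\section{Inapproximability in few rounds}\label{sec:hard}

Both lower bounds hide a random structure in the labels of each element, in such a way
that a round reveals only one layer of it. The first adapts the layered instances of
Balkanski and Singer~\cite{bs}. The second uses a penalty on consecutive layers, an idea
of Li, Liu, and Vondr\'ak~\cite{llv}, on top of a quadratic function that is the limit for
large $k$ of the hard function of Chen~\cite{chen}.

\begin{theorem}\label{thm:hard}
Fix $k$ and $r$. Suppose that a randomized algorithm with $r$ rounds and $2^{o(n)}$ queries
is an $\alpha$-approximation for nonnegative monotone $k$-submodular functions. Then
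\begin{enumerate}
\item[(i)] $\alpha\leq4(r+2)\,k^{-1/(r+1)}$;
\item[(ii)] if $k\geq\max\{4,2(r+1)\}$, then
$\displaystyle(2-6/k)\,\alpha\leq1-\frac1{6400(r+1)^4}$.
\end{enumerate}
\end{theorem}

For constant $\alpha>0$, part (i) gives $r\geq(1-o(1))\ln k/\ln\ln k$. For
$\alpha=1/2-\eps$ with $\eps\geq0$, the inequality in (ii) gives
$1/(6400(r+1)^4)\leq3/k+2\eps$. These are the bounds stated in the introduction.

\begin{proof}
In both parts, the labels of each element are divided at random into classes,
independently for different elements. The value $f(\bx)\in[0,1]$ is a function of the
fractions of elements whose labels lie in the respective classes. If this function is
nondecreasing and has nonincreasing increments on the simplex, then $f$ is monotone and
$k$-submodular by Theorem~\ref{thm:char}.

The random choices include layers $A_1,\dots,A_{r+1}$, where $A_t=(A_t(e))_{e\in V}$.
For each $t$ we shall find a function $f_t$, depending only on $A_1,\dots,A_t$, with the
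following property: conditioned on $A_1,\dots,A_{t-1}$, any fixed $\bx$ satisfies
$f(\bx)=f_t(\bx)$ with probability $1-2^{-\Omega(n)}$.
Fix the coins of the algorithm and answer its $t$-th round by $f_t$. The queries of that
round then depend only on $A_1,\dots,A_{t-1}$. By the union bound, this run coincides with
the run on $f$ with probability $1-o(1)$. Its output depends only on $A_1,\dots,A_r$.
It therefore suffices to bound $f(\bx)$, with probability $1-o(1)$, for a fixed $\bx$
conditioned on $A_1,\dots,A_r$.

(i) Let $\kappa=\lfloor k^{1/(r+1)}\rfloor$. For each $e$, take a uniformly random chain
$[k]=A_0(e)\supseteq A_1(e)\supseteq\dots\supseteq A_{r+1}(e)$ with
$|A_j(e)|=\kappa^{r+1-j}$ for $j\geq1$. Let $v_j$ be the fraction of elements with
$\bx(e)\in A_j(e)$, and define
\[
 f(\bx)=v_{r+1}+\sum_{j=0}^r\min\{v_j-v_{j+1},\,2/\kappa\}.
\]
This is a sum of nondecreasing concave functions of the individual class fractions, and
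$\max f=1$. Conditioned on $A_1,\dots,A_{t-1}$, we have $\E[v_t]\leq1/\kappa$. By
Hoeffding's inequality, $v_t\leq2/\kappa$ with probability $1-2^{-\Omega(n)}$. In that case
\[
 f(\bx)=f_t(\bx):=v_t+\sum_{j<t}\min\{v_j-v_{j+1},\,2/\kappa\}.
\]
For $t=r+1$ this value is at most $2(r+2)/\kappa\leq4(r+2)k^{-1/(r+1)}$.

(ii) Let $d=r+1$, $\lambda=1/(50d^2)$, and $\gamma=\lambda/2$. For each $e$, take uniformly
random disjoint sets $A_1(e),\dots,A_d(e)$ of $\lfloor k/(2d)\rfloor\geq k/(4d)$ labels
each, and a uniformly random label $\bo(e)$ outside them. The remaining labels form one more
class. Let $u_j$, $w$, and $\sigma$ be the fractions of elements with $\bx(e)\in A_j(e)$,
with $\bx(e)=\bo(e)$, and with $\bx(e)\neq0$, respectively. Put $u_0=0$.

Let $\theta$ be the function that vanishes on $(-\infty,\lambda]$ and has derivative
$\theta'(x)=\min\{1,(x-\lambda)^+/\lambda\}$. Thus
$(x-2\lambda)^+\leq\theta(x)\leq x^+$. Define
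\begin{gather*}
 \pi=\sum_{j=1}^d\theta(u_j-u_{j-1}),\qquad \psi=1-\sigma+\pi,\\
 2f(\bx)=1-(1-\gamma)(1-\sigma)^2-\gamma\psi^2+\bigl((w-3/k)^+\bigr)^2.
\end{gather*}
Since $0\leq\pi\leq\sigma$, both $\psi$ and $f$ take values in $[0,1]$. Moreover
$f(\bo)\geq1-3/k$.

Write $\partial_i$ for the derivative with respect to the fraction of the $i$-th class. We
have $|\partial_i\pi|\leq1$, and $\partial_j\partial_i\pi\geq-1/\lambda$ wherever it exists.
For a class other than that of $\bo$,
\begin{align*}
 \partial_if&=(1-\gamma)(1-\sigma)+\gamma\psi(1-\partial_i\pi)\geq0,\\
 \partial_j\partial_if&=-(1-\gamma)-\gamma(1-\partial_i\pi)(1-\partial_j\pi)
 -\gamma\psi\,\partial_j\partial_i\pi\leq-(1-\gamma)+\gamma/\lambda\leq0.
\end{align*}
For the class of $\bo$ the derivative is $(1-\gamma)(1-\sigma)+\gamma\psi+(w-3/k)^+\geq0$.
It is nonincreasing in the other fractions, as $\psi$ is. It is also nonincreasing in $w$,
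since the first two terms together decrease at rate $1$. All first derivatives are
Lipschitz continuous, so $f$ is monotone and $k$-submodular.

Condition on $A_1,\dots,A_{t-1}$, where $t\leq d$. Then $u_t,\dots,u_d$ have a common mean,
which is at least $(\sigma-\sum_{j<t}u_j)/(4d)$, and $\E[w]\leq2/k$. With probability
$1-2^{-\Omega(n)}$, each of $u_t,\dots,u_d$ is within $\lambda/2$ of this mean and
$w\leq3/k$. In that case the terms of $\pi$ with $j>t$ and the last term of $2f$ vanish.
We let $f_t$ be the function obtained by deleting these terms.

For $t=d$, the same event gives $\sigma\leq5du^*+2d\lambda$, where $u^*=\max_ju_j$.
Telescoping up to the index of $u^*$ gives $\pi\geq u^*-2d\lambda$. Therefore
\[
 \psi\geq1-\sigma+\frac\sigma{5d}-3d\lambda\geq\frac1{5d}-\frac3{50d}>\frac1{8d},
\]
and $2f(\bx)\leq1-\gamma\psi^2\leq1-1/(6400d^4)$.
\end{proof}

\section{A deterministic approximation algorithm}\label{sec:det}

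Our deterministic algorithm explores a tree of partial solutions whose size depends only
on $\eps$. The idea of taking a bounded number of large steps, each with a bounded number
of outcomes, comes from Buchbinder and Feldman~\cite{bf-ext}.

The difficulty specific to our problem is that the vector $a$ in~\eqref{eq:turn} may have a
negative entry, which the algorithm cannot see. A randomized algorithm averages this entry
against another label, independently for each element. With few outcomes such independence
is not available. Instead we arrange the outcomes in pairs, and let $k$-submodularity
cancel the conflicting labels within each pair.

Let $K=L/\eps$, $h=1/K$, and $T=L/h$. Algorithm~\ref{alg:det} constructs $2K^2$ children of
a vector $\bs$, counted with multiplicity. We apply it recursively from $\bm0$ to depth $T$
and output the best leaf.

\begin{algorithm}[ht]
\caption{The children of $\bs$}\label{alg:det}
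\begin{algorithmic}
\STATE Make $2K^2$ copies of $\bs$, grouped into $K^2$ ordered pairs arranged on a cycle.
\FOR{each $e\notin\supp(\bs)$}
 \STATE For $i\in[k]$, let $z_{e,i}$ be the average of $(\Delta_{e,i}f(\bx))^+$ over the
 current copies $\bx$.
 \STATE Let $i_1,i_2$ be labels with the largest and the second largest $z_{e,i}$.
 \STATE Let $p$ be their top-two distribution, and $J\leftarrow\lfloor2Kp_{i_2}\rfloor$.
 \STATE An \emph{offer} selects $K$ consecutive pairs and a side (first or second). In the
 first $J$ of these pairs, it proposes $i_2$ to the copy on that side and $i_1$ to the other
 copy. In the other $K-J$ pairs, it proposes $i_1$ to both copies.
 \STATE Choose an offer maximizing the sum of the positive parts of the proposed marginal
 gains.
 \STATE Each copy with a proposal gives $e$ the proposed label if its marginal gain is
 positive.
\ENDFOR
\RETURN the $2K^2$ copies
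\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:det}
For every $k\geq2$ and every nonnegative $k$-submodular function $f$, the best leaf has
value at least $(\frac12-10\eps)\max f$. It is found deterministically with
$2^{O(\eps^{-1}\log^3(1/\eps))}\,nk$ queries and arithmetic operations.
\end{theorem}
\begin{proof}
The tree has $O((2K^2)^T)$ nodes, and each costs $K^{O(1)}nk$ queries and operations. This
gives the stated bound.

For the ratio, define $H(\bs)=\max\{f(\bx)\mid\bx\succeq\bs\}$. Fix a node $\bs$, and now let
$\bo\succeq\bs$ be a vector with support $V$ that attains $H(\bs)$. Put
$U=V\setminus\supp(\bs)$ and $F(A)=f(\bs+\bo|_A)$ for $A\subseteq U$. The function $F$ is
submodular and is maximized by $U$, so it is monotone. Let $\bx$ be a uniformly random child
of $\bs$, and let $g=\E[f(\bx)]-f(\bs)$.

We first bound the gain. A uniformly random offer makes a proposal to a given copy with
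probability $h$, and proposes $i_2$ to it with probability $J/(2K^2)\leq hp_{i_2}$. The
chosen offer is at least as good as a random one. Writing $p$ for the distribution of each
element $e$, we get
\begin{equation}\label{eq:gain}
 g\geq h\sum_{e\in U}p\cdot z_e.
\end{equation}

Next we bound the decrease of $H$. Complete every child by the labels of $\bo$, and replace
the two completed vectors of each pair by their $\sqcap$ and their $\sqcup$. The average
value of the resulting $2K^2$ vectors is at most $\E[H(\bx)]$. Let $\delta_e$ be their
average distance from $\bo(e)$ at the coordinate $e$, and consider the sum of the two
distances in one pair.
\begin{itemize}
\item Without a proposal for $e$, the sum is $0$.
\item With two different proposals, it is at most $2$. If both were accepted, then both
coordinates have become zero. Otherwise one completed vector had the label $\bo(e)$, and
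\eqref{eq:dist} applies.
\item With two proposals of $i_1$, it is $0$ if $\bo(e)=i_1$ and at most $4$ otherwise.
\end{itemize}
Thus $\delta_e\leq J/K^2$ if $\bo(e)=i_1$, and $\delta_e\leq(2K-J)/K^2$ otherwise. In both
cases
\begin{equation}\label{eq:delta}
 \delta_e\leq h(\phi_{\bo(e)}(p)+h),\qquad \delta_e\leq2h<1.
\end{equation}
Also $\delta_e=0$ for $e\in\supp(\bs)$.

Apply Lemma~\ref{lem:uncross}(i) to a uniformly random one of these vectors, with
$\by=\bo$. Since $\delta_e<1$, the label $\bo(e)$ occurs at $e$ in the resulting chain, and
hence no other label does. So $\bx'=\bs+\bo|_C$ for a random member $C$ of a chain of subsets
of $U$, with $\Pr[e\notin C]\leq\delta_e$. Order $U$ so that these subsets are initial
segments, and let $b_e\geq0$ be the increment of $F$ at $e$ in this order. Then
\begin{equation}\label{eq:H}
 H(\bs)-\E[H(\bx)]\leq\sum_{e\in U}\delta_eb_e,\qquad H(\bs)-f(\bs)=\sum_{e\in U}b_e.
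\end{equation}

It remains to compare $b_e$ with $\zeta_e=z_{e,\bo(e)}$. Let
$A=\{e\in U\mid b_e>\zeta_e\}$. The copies only grow during Algorithm~\ref{alg:det}, so
orthant submodularity gives
\[
 \sum_{e\in A}\zeta_e\geq\E\Bigl[\sum_{e\in A\setminus\supp(\bx)}\Delta_{e,\bo(e)}f(\bx)\Bigr]
 \geq\E[f(\bx+\bo|_{A\setminus\supp(\bx)})]-f(\bs)-g.
\]
The vector $\bx+\bo|_{A\setminus\supp(\bx)}$ differs from $\bs+\bo|_A$ at any given element
with probability at most $h$. By Lemma~\ref{lem:uncross}(ii), its expected value is at least
$F(A)-4h$. Submodularity gives $F(A)-f(\bs)\geq\sum_{e\in A}b_e$. Therefore
\begin{equation}\label{eq:compare}
 \sum_{e\in U}(b_e-\zeta_e)^+\leq4h+g.
\end{equation}

By~\eqref{eq:toptwo} and~\eqref{eq:gain}, we have $h\sum_e\phi_{\bo(e)}(p)\zeta_e\leq g$ and
$h\sum_e\zeta_e\leq2g$. Note also that $H(\bx)\leq H(\bs)$ and $g\geq0$. Combining these with
\eqref{eq:delta}, \eqref{eq:H}, and~\eqref{eq:compare}, we obtain
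\begin{align*}
 H(\bs)-\E[H(\bx)]&\leq(1+2h)g+2h(4h+g)=g+2h(4h+2g),\\
 \E[H(\bx)-f(\bx)]&\leq H(\bs)-f(\bs)\leq2g/h+4h+g.
\end{align*}
Let $G_t$ and $H_t$ be the averages of $f$ and $H$ over the nodes of depth $t$. Then $H_0=1$,
and~\eqref{eq:step} holds with $\xi_t=4h+2g_t$. Here $\Xi\leq4hL+2h\leq6\eps$, and
Lemma~\ref{lem:sum} yields $2G_T\geq1-19\eps$. The best leaf has value at least $G_T$.
\end{proof}

\end{document}
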